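\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{MainCorollary}[MainTheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CK}{\mathcal{K}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\Card}{Card}

\title[Periods of piecewise monotone maps]
{On the sets of periods of piecewise monotone maps of zero entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the sets of periods of piecewise monotone interval maps of
zero entropy, finitely many discontinuities being allowed. They are exactly
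the finite unions of cascades. A cascade is an increasing sequence $(q_n)$
for which there are additive monoids $S_n\ni q_n$, with a bounded number of
generators, such that $S_{n+1}\setminus\{0\}\subset q_n+S_n$. This determines
all the sets of periods of piecewise monotone maps that contain no infinite
arithmetic progression. For instance, the Fibonacci numbers and some infinite
sets of primes are sets of periods, whereas the set of the numbers
$\lfloor e^n\rfloor$ is not.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the sets of periods of interval maps made of finitely
many continuous monotone branches, which need not fit together continuously.
For continuous interval maps the possible sets of periods are given by
Sharkovsky's Theorem \cite{Sha}. Similar descriptions were later found for
continuous maps of the circle \cite{Mis82,ALM} and of stars \cite{Bal}, and
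structural results are known for all graphs \cite{Blo,LM}. In these spaces
the zero entropy case is governed by period doubling. In particular, a
continuous interval map has zero entropy if and only if all its periods are
powers of $2$ \cite{BF,Mis79}.

The corresponding problem for discontinuous piecewise monotone maps was taken
up by Hofbauer \cite{Hof85}. Precise answers exist for special families,
such as monotone mod one maps and Lorenz-like maps \cite{Hof85,ALMT}. In zero
entropy, Buzzi and Hubert \cite{BH} described the maps without periodic
points, and Nogueira and Pires \cite{NP} bounded the number of periodic
orbits of injective piecewise contractions. As far as we know, no
characterization has been available for an arbitrary number of branches, even
in zero entropy. Our aim is to give one in that case.

The answer is of a different nature from the continuous one. No period forces
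another, and every finite set occurs. The only restriction is an arithmetic
condition on the tail of the set: the periods have to be produced by products
of non-negative integer matrices of bounded size with a positive first
column. We call the resulting sequences \emph{cascades}.

The proof has two independent halves. To show that the condition is
necessary, we prove that in zero entropy every prefix of a kneading sequence
has a bounded number of return words, and we express the periods by means of
their return times. To show that it is sufficient, we construct a family of
infinitely renormalizable maps in which one renormalization applies a
prescribed matrix to the return times and creates a single new period.

A piecewise monotone map of positive entropy has all large multiples of some
integer among its periods. Hence our result determines every set of periods
that contains no infinite arithmetic progression. We do not classify the sets
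of periods in positive entropy, and we do not determine the least number of
branches needed to realize a given set.

\section{Notation and statement of the main results}\label{sec:statements}

\subsection{Piecewise monotone maps}
We write $\N=\{1,2,\dots\}$. Let $I$ be a bounded interval. A map
$f\colon I\to I$ is \emph{piecewise monotone with $k$ branches} if $I$ is
partitioned into intervals $I_1,\dots,I_k$ on each of which $f$ is continuous
and monotone. The intervals may be of any kind, including points, and the
monotonicity need not be strict. We say that $f$ is \emph{piecewise
increasing} if all the $I_a$ are of the form $[x,y)$ and all the branches are
strictly increasing. The set of least periods of the periodic points of $f$
is denoted by $\Per(f)$.

For a word $w=w_0\cdots w_{n-1}$ of length $|w|=n\ge1$ in the letters
$1,\dots,k$, we set
\[
 [w]=\{x\in I: f^i(x)\in I_{w_i}\text{ for }0\le i<n\}.
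\]
This is an interval on which $f^n$ is continuous and monotone. The word $w$
is \emph{admissible} if $[w]\neq\emptyset$. The \emph{entropy} of $f$ is
\[
 h(f)=\lim_{n\to\infty}\tfrac1n\log
 \Card\{\text{admissible words of length }n\}.
\]
This is the usual extension of the formula of Misiurewicz and Szlenk
\cite{MS} to discontinuous maps.

\subsection{Cascades}
A \emph{monoid} will be a subset of $\N\cup\{0\}$ which contains $0$ and is
closed under addition.

\begin{definition}
A finite or infinite sequence of positive integers $q_1<q_2<\cdots$ is a
\emph{cascade of rank at most $r$} if there are monoids $S_n$, each generated
by at most $r$ numbers, such that
\[
 q_n\in S_n\qquad\text{and}\qquad S_{n+1}\setminus\{0\}\subset q_n+S_n
\]
whenever these terms are defined. A \emph{cascade} is a cascade of rank at
most $r$ for some $r$. We identify it with the set of its terms.
\end{definition}

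Period doubling is the case $q_n=2^n$, with $S_n$ generated by $2^n$. Every
singleton is a cascade, and so is the double of a cascade. Since
$S_{n+1}\subset S_n$, every subsequence of a cascade is a cascade. Moreover
$q_{n+1}-q_n\in S_n\setminus\{0\}$, and hence
\begin{equation}\label{eq:growth}
 q_{n+1}\ge q_n+q_{n-1}\qquad(n\ge2).
\end{equation}

\subsection{The main results}
The first theorem gives the restriction on the periods.

\begin{MainTheorem}\label{thm:A}
Let $f$ be a piecewise monotone map with $k$ branches and $h(f)=0$. Then
$\Per(f)$ is a finite union of cascades of rank at most $2k(4k+1)$.
\end{MainTheorem}

The second one says that there is no other restriction.

\begin{MainTheorem}\label{thm:B}
Every finite union of cascades is the set of periods of a piecewise
increasing map of zero entropy.
\end{MainTheorem}

Together they yield the classification.

\begin{MainTheorem}\label{thm:C}
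For $P\subset\N$ the following are equivalent.
\begin{enumerate}[(a)]
\item $P$ is the set of periods of a piecewise monotone map of zero entropy.
\item $P$ is the set of periods of a piecewise monotone map and contains no
infinite arithmetic progression.
\item $P$ is a finite union of cascades.
\end{enumerate}
\end{MainTheorem}

The next corollary shows that these sets are sparse, and that sparseness is
not the only obstruction.

\begin{MainCorollary}\label{cor:D}
The following statements hold.
\begin{enumerate}[(a)]
\item A piecewise monotone map of zero entropy has $O(\log n)$ periods in
$[1,n]$. Every subset of its set of periods is the set of periods of another
such map.
\item The set of Fibonacci numbers is the set of periods of a piecewise
increasing map of zero entropy. So is every set $\{q_1<q_2<\cdots\}$ such
that $q_{n+1}\ge q_n^{1+\varepsilon}$ for some $\varepsilon>0$ and all $n$.
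\item If $\theta>1$ is transcendental, then
$\{\lfloor\theta^n\rfloor:n\in\N\}$ is not the set of periods of any
piecewise monotone map.
\end{enumerate}
\end{MainCorollary}

Section~\ref{sec:diagram} recalls the Markov diagram and the relation between
its loops and the periodic points. Theorem~\ref{thm:A} is proved in
Section~\ref{sec:necessary} and Theorem~\ref{thm:B} in
Section~\ref{sec:realization}. Section~\ref{sec:examples} contains the proofs
of Theorem~\ref{thm:C} and Corollary~\ref{cor:D}.

\section{Coverings, loops and periodic points}\label{sec:diagram}

In this section and the next one, $f$ is piecewise monotone with $k$
branches. We use Hofbauer's Markov diagram \cite{Hof79,Hof85} in the form
given to it by Buzzi \cite{Buz97,Buz06}, in which the vertices are words. The
results of this section are essentially classical. We prove them in order to
cover our conventions on the endpoints.

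\subsection{The Markov diagram}
For a word $w$ we set $D(w)=f^{|w|-1}([w])$. This is an interval, and for
every letter $a$,
\begin{equation}\label{eq:D}
 D(wa)=f(D(w))\cap I_a.
\end{equation}
If $|w|\ge2$, we denote by $\check w$ (resp.\ $w^-$) the word $w$ without its
first (resp.\ last) letter. Clearly $D(w)\subset D(\check w)$. An admissible
word $w$ is \emph{significant} if $|w|=1$ or $D(w)\ne D(\check w)$. The
longest significant suffix of an admissible word $w$ is denoted by $\sig(w)$.

\begin{lemma}\label{lem:sig}
The following statements hold.
\begin{enumerate}[(a)]
\item There is a family $\CK$ of at most $2k$ finite or infinite words whose
non-empty prefixes are exactly the significant words. In particular, a set of
significant words none of which is a prefix of another has at most $2k$
elements.
\item If $w$ is admissible, then $D(\sig(w))=D(w)$. A word $wa$ is admissible
if and only if $\sig(w)a$ is, and then $\sig(wa)=\sig(\sig(w)a)$.
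\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:D}, the prefixes of a significant word are significant. Since
$D(au)=f^{|u|-1}(f(I_a)\cap[u])$, the word $au$ can be significant only if
$[u]$ meets $f(I_a)$ and contains a point to the left or to the right of
$f(I_a)$. The intervals $[u]$ with a given $|u|$ are pairwise disjoint, so at
most one of them sticks out of $f(I_a)$ in this way on a given side. This
property passes from $u$ to its prefixes. Thus each letter and each side
contribute one word to $\CK$, which proves (a).

When the suffix $u$ of $w$ grows, $D(u)$ decreases, and it does so strictly
exactly when $u$ is significant. So $\sig(w)$ is the shortest suffix $u$ with
$D(u)=D(w)$. Now (b) follows from \eqref{eq:D}.
\end{proof}

The \emph{Markov diagram} has the significant words as vertices, and an arrow
$v\to\sig(va)$ with label $a$ whenever $va$ is admissible. Such an arrow is a
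covering: $f(D(v))$ contains $D(\sig(va))$. By Lemma~\ref{lem:sig}(b), there
is a path with label $z$ starting at $\sig(w)$ if and only if $wz$ is
admissible. This path is unique and ends at $\sig(wz)$.

\subsection{Loops and periods}
A loop at $v$ is \emph{elementary} if it returns to $v$ only at its end. We
say that the diagram is \emph{thin} if there is at most one elementary loop
at every vertex. In this case an elementary loop visits no vertex twice, and
we call it a \emph{cycle}, forgetting its base point. Distinct cycles are
then disjoint, and every closed path runs around a single cycle.

\begin{proposition}\label{prop:dichotomy}
If the diagram is thin, then $h(f)=0$. Otherwise $h(f)>0$, and $\Per(f)$
contains all large multiples of some positive integer.
\end{proposition}

\begin{proof}
Assume that the diagram is thin and fix $\ell\ge3$. We cut an admissible word
of length $n$ into pieces, starting from the right. Let $w$ be what remains
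and set $v=\sig(w)$. If $|v|>\ell$, we cut off $v$. Otherwise, let $u$ be the
shortest prefix of $w$ with $\sig(u)=v$. Then $w$ is $u$ followed by a
possibly empty power of the label of the elementary loop at $v$. We cut off
this power together with the last letter of $u$. This second case occurs at
most once for each $v$, and so at most $2k\ell$ times. Hence there are at
most $n/\ell+2k\ell$ pieces, and each one is determined by its length and one
out of $2k(\ell+1)$ choices. This gives
$h(f)\le\frac1\ell\log(2ek\ell(\ell+1))$. Letting $\ell\to\infty$ we get
$h(f)=0$.

Assume now that $y_1\ne y_2$ are the labels of two elementary loops at $v$.
Then $y_1y_2$ and $y_2y_1$ are distinct words of the same length $\ell$.
Concatenating $m$ of them, we obtain $2^m$ admissible words $z$ of length
$m\ell$, so $h(f)>0$. The sets $J_z=D(v)\cap f^{-1}([z])$ are disjoint
subintervals of $D(v)$, and $f^{m\ell}$ maps each of them continuously onto
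$D(vz)=D(v)$. Unless $J_z$ is the leftmost or the rightmost one, $D(v)$ has
points on both sides of $J_z$, so $J_z$ contains a fixed point of
$f^{m\ell}$. Its period is $m\ell$ if $z$ is not a proper power. At most
$m\ell2^{\lceil m/2\rceil}$ of the words $z$ are proper powers. Therefore
$m\ell\in\Per(f)$ for all large $m$.
\end{proof}

The \emph{label sequence} of a cycle is the bi-infinite periodic sequence
read along it, considered up to shift.

\begin{lemma}\label{lem:cycles}
Assume that the diagram is thin.
\begin{enumerate}[(a)]
\item If $z$ is the label of the elementary loop at $v$, then $v$ is the
longest significant suffix of $\cdots zzz$. In particular, distinct cycles
have distinct label sequences.
\item All but finitely many elements of $\Per(f)$ are equal to the length of
a cycle or to twice that length.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) holds because $v=\sig(vz^j)$ for all $j$.

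The itinerary of a periodic point is $zzz\cdots$, where $z$ is not a proper
power. The points with this itinerary form an interval, which $f^{|z|}$ maps
monotonically into itself. So the period is $|z|$ or $2|z|$. The length of
$\sig(z^j)$ is non-decreasing in $j$. If it is unbounded, some word of $\CK$
is a shift of $zzz\cdots$, and this leaves at most $2k$ values for $|z|$.
Otherwise $\sig(z^j)$ is eventually constant, so $z$ is the label of a closed
path. Since $z$ is not a proper power, this path runs once around a cycle.
\end{proof}

\section{Periods when the entropy is zero}\label{sec:necessary}

Here we prove Theorem~\ref{thm:A}. We assume that $h(f)=0$, so that the
diagram is thin by Proposition~\ref{prop:dichotomy}.

\subsection{Return words}
A \emph{return word} of $u$ is a word with exactly two occurrences of $u$,
one as a prefix and one as a suffix. The use of return words of longer and
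longer prefixes of a sequence goes back to Durand \cite{Dur}. The following
bound is the source of the finite rank.

\begin{lemma}\label{lem:return}
Let $u$ be significant. At most $2k(4k+1)$ return words of $u$ are factors of
significant words.
\end{lemma}

\begin{proof}
Let $w$ be such a return word, and let $v$ be a shortest significant word
having $w$ as a suffix. No return word of $u$ is a proper prefix of another,
so $v=w$ for at most $2k$ words $w$.

Assume that $v\neq w$ and set $y=\sig(\check v)$. Then $y$ is shorter than
$w$ by the minimality of $v$, and $y$ ends with $u$ because $u$ is
significant. So $u$ occurs in $y$ only as a suffix. No word with this
property is a proper prefix of another, and hence there are at most $2k$
possibilities for $y$.

Fix $y$ and $\kappa\in\CK$. Let $v_1,v_2,\dots$ be the prefixes $v$ of
$\kappa$ with $\sig(\check v)=y$, in increasing order. Since the diagram is
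thin, $v_{j+1}=v_jz$, where $z$ is the label of the elementary loop at $y$.
Thus all the $v_j$ with $j\ge2$ end with $yz$. This word ends with $u$ and
contains at least two occurrences of $u$, so these $v_j$ all end with the
same return word. Therefore each pair $(y,\kappa)$ accounts for at most two
words $w$, and the total is at most $2k+2(2k)^2$.
\end{proof}

\subsection{Cycles that meet the same rays}
Choose $n_0\ge2$ so that every significant word of length at least $n_0$ is a
prefix of exactly one infinite word of $\CK$. The prefixes of length at least
$n_0$ of such an infinite word form a \emph{ray}, which we identify with the
word. There is an arrow from each vertex of a ray to the next one. All but
finitely many cycles lie in the union of the rays, and we consider only
these.

Every closed path stays in one cycle. Hence, if a cycle $\gamma$ meets a ray
$e$, it runs through consecutive vertices of $e$, from a shortest one
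$b(\gamma,e)$ to a longest one $t(\gamma,e)$, and contains no other vertex of
$e$. From $t(\gamma,e)$ it goes to $b(\gamma,e^+)$ for some ray $e^+$. The
map $e\mapsto e^+$ depends on $\gamma$ and is a cyclic permutation of the
rays that $\gamma$ meets. If $a$ is the label of this last arrow, then
$t(\gamma,e)a$ is not significant. Consequently,
\begin{equation}\label{eq:jump}
 b(\gamma,e^+)^-\text{ is a proper suffix of }t(\gamma,e).
\end{equation}
Counting positions from $0$, this suffix starts at position
$\delta(\gamma,e)=|t(\gamma,e)|-|b(\gamma,e^+)|+1$. The length of $\gamma$ is
$\sum_e\delta(\gamma,e)$.

Fix a set $E$ of rays such that infinitely many cycles meet exactly the rays
of $E$, and fix $\kappa\in E$. Let $\gamma_1,\gamma_2,\dots$ be these cycles,
in the order in which they appear along $\kappa$. They appear in the same
order along every ray of $E$, since otherwise a closed path would meet two of
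them. Thus $t(\gamma_m,e)$ is a prefix of $b(\gamma_n,e)^-$ when $m<n$. We
denote by $q_n$ the length of $\gamma_n$, and we set
$u_n=t(\gamma_n,\kappa)$ and $M=6k+1$.

\begin{lemma}\label{lem:nested}
The following statements hold.
\begin{enumerate}[(a)]
\item If $n\ge m+2k$ and $e\in E$, then every vertex of $\gamma_m$ is a
factor of $b(\gamma_n,e)^-$.
\item If $n\ge m+4k+1$, then two distinct occurrences of $u_n$ in a word are
at distance at least $|u_m|$.
\item The word $u_{m+M}$ contains two disjoint occurrences of $u_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_j$ be the set of $e'\in E$ such that $t(\gamma_j,e')$ is a factor of
$b(\gamma_n,e)^-$. Then $e\in Y_{n-1}$. By \eqref{eq:jump}, $Y_{j-1}$
contains $Y_j$ and also its image under the cyclic permutation defined by
$\gamma_j$. So $Y_{j-1}$ is larger than $Y_j$ unless $Y_j=E$. Since
$\Card(E)\le2k$, we obtain (a).

If (b) fails, then $u_n$ has a period $p<|u_m|$. By (a), the vertices of
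$\gamma_{m+2k}$ and $\gamma_{m+2k+1}$ are factors of $u_n$ and have length
greater than $p$. By Lemma~\ref{lem:cycles}(a), every factor of length $p+1$
of their label sequences is a suffix of one of these vertices, and hence a
factor of $u_n$. So both label sequences are obtained by repeating the prefix
of length $p$ of $u_n$. This contradicts Lemma~\ref{lem:cycles}(a).

Finally, $u_{m+4k+1}$ is a prefix of $u_{m+M}$. By \eqref{eq:jump} and (a),
it also occurs in a proper suffix of $u_{m+M}$. Both occurrences begin with
$u_m$, so (c) follows from (b).
\end{proof}

Let $S_m$ be the monoid generated by the distances between occurrences of
$u_m$ in $\kappa$. It is generated by the distances between consecutive
occurrences, and so by at most $2k(4k+1)$ numbers, according to
Lemma~\ref{lem:return}. Clearly $S_{m+1}\subset S_m$.

\begin{lemma}\label{lem:monoids}
Let $m\ge1$, $n=m+2k$ and $H=4k+(k+1)M$. Then $q_n\in S_m$, and every
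non-zero element of $S_{m+H}$ belongs to $q_n+S_m$ and is greater than $q_n$.
\end{lemma}

\begin{proof}
For $e\in E$, let $\pi_e$ be the position of the first occurrence of $u_m$ in
$e$. By Lemma~\ref{lem:nested}(a), this occurrence lies inside
$b(\gamma_n,e)^-$. By \eqref{eq:jump}, $u_m$ occurs in $t(\gamma_n,e)$ at the
positions $\pi_e$ and $\delta(\gamma_n,e)+\pi_{e^+}$. Their difference
\[
 \eta_e=\delta(\gamma_n,e)+\pi_{e^+}-\pi_e
\]
satisfies $0\le\eta_e<|t(\gamma_n,e)|$, and $\sum_{e}\eta_e=q_n$. All the
words $t(\gamma_n,e)$ are factors of $u_{m+4k}$, and hence of $\kappa$. Thus
$q_n\in S_m$.

Let $i<i'$ be positions of $u_{m+H}$ in $\kappa$. By
Lemma~\ref{lem:nested}(b), the factor of $\kappa$ that occupies the positions
$i,\dots,i'-1$ begins with $u_{m+4k+kM}$. By Lemma~\ref{lem:nested}(c), it
contains $2^k\ge2k$ disjoint copies of $u_{m+4k}$. So it contains pairwise
disjoint copies of the words $t(\gamma_n,e)$, $e\in E$. In particular
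$i'-i>q_n$. Mark the two occurrences of $u_m$ found above in each of these
copies, and also those at $i$ and $i'$. The distances between successive
marks belong to $S_m$, add up to $i'-i$, and include the numbers $\eta_e$.
Hence $i'-i\in q_n+S_m$. This proves the assertion for the generators of
$S_{m+H}$, and therefore for all its non-zero elements.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
By Lemma~\ref{lem:monoids}, for each $m\in\{1,\dots,H\}$ the sequence
$(q_{m+2k+jH})_{j\ge0}$ is a cascade of rank at most $2k(4k+1)$, with monoids
$S_{m+jH}$. There are finitely many sets $E$, so finitely many such cascades
contain the lengths of all but finitely many cycles. By
Lemma~\ref{lem:cycles}(b), $\Per(f)$ is contained in the union of these
cascades, their doubles and finitely many singletons. Passing to
subsequences, which does not increase the rank, we obtain the theorem. \qed

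\section{Every cascade occurs as a set of periods}\label{sec:realization}

In the first subsection we construct a family of maps and compute their
periods. In the second one we split a cascade into subsequences suited to
this family. In the third one we choose the parameters.

\subsection{A family of infinitely renormalizable maps}
The maps are piecewise translations of the line in which every integer is
blown up into an interval, as in Denjoy's examples. The first return map to
one of these intervals is a map of the same kind. Some branches, the
\emph{funnels}, subtract fixed amounts. An orbit that falls through them
spends a prescribed number of steps in each, and this is how we shall add up
return times.

Fix $s\ge2$ and set $N=3s^3+3s+1$ and $v=s+1$. We give names to the indices
$1,\dots,N$. The first $2s+1$ are, in this order,
\[
 U_1,\ C_1,\ U_2,\ C_2,\ \dots,\ U_s,\ C_s,\ U_{s+1}.
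\]
The $3s^3$ indices $2s+2,\dots,N-s$ are called \emph{tracers}. The last $s$
are the funnels $F_l=N-s+l$, $1\le l\le s$.

\begin{definition}
A \emph{stage} consists of the following data:
\begin{enumerate}[(i)]
\item a tracer $h$ such that all the indices of the \emph{block}
$\{h-2s,\dots,h+s-1\}$ are tracers;
\item a partition of the other tracers into \emph{idle} and \emph{ordinary}
ones;
\item integers $T_1,\dots,T_{s-1}\ge2$;
\item for every index $p$ which is a $U_j$, a $C_j$ or an ordinary tracer,
integers $d_l(p)$ with $1\le d_l(p)<T_l$ for $1\le l<s$.
\end{enumerate}
We also set $d_s(p)=N-p$ for all $p\le N-s$.
\end{definition}

The block consists of the $s$ triples $\{t_j,t_j+1,t_j+2\}$, where
$t_j=h-2s+3(j-1)$. For a tracer $p\ne h$ we set $p^*=p-2s$ if $p<h$, and
$p^*=p+s-1$ if $p>h$. This is a bijection onto the set of indices of
$\{2,\dots,N-1\}$ outside the block.

We say that an infinite sequence of stages is \emph{compatible} if
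\begin{itemize}
\item no index of the block of a stage is idle in the next stage, and
\item there is no tracer $p$, in any stage, such that $p,p^*,(p^*)^*,\dots$
are all idle in the successive stages.
\end{itemize}
We fix such a sequence. When a stage is under consideration, primes refer to
the next one.

\subsubsection*{The translations}
For each stage we define
\begin{gather*}
 a_1=\sigma_1=v,\qquad a_2=1+T_1v,\qquad a_{s+1}=+\infty,\\
 \sigma_l=a_l-l\quad(2\le l\le s),\qquad
 a_{l+1}=a_l+T_l\sigma_l\quad(2\le l<s).
\end{gather*}
For $p$ as in (iv), let $\Delta(p)=\sum_{l=1}^sd_l(p)\sigma_l$. We set
$\tau_p=\Delta(p)$ if $p$ is a $U_j$ or an ordinary tracer, $\tau_p=0$ if $p$
is idle, and
\[
 \tau_{C_j}=\Delta(C_j)+v-j,\qquad
 \tau_h=a_s+d_s(h)\sigma_s-v,\qquad
 \tau_{F_l}=-\sigma_l.
\]

\begin{lemma}\label{lem:digits}
The following statements hold.
\begin{enumerate}[(a)]
\item Let $y\in[0,v]$. Pass from $y+\Delta(p)$ to $y$ by subtracting
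$\sigma_l$ exactly $d_l(p)$ times, for $l=s,s-1,\dots,1$ in turn. Then every
number from which $\sigma_l$ is subtracted lies in $(a_l,a_{l+1})$, except
that the very last one is $v$ when $y=0$.
\item If $p_1<p_2$ are tracers which are not idle, then
$\tau_{p_1}>\tau_{p_2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $1\le d<T_1$, then $a_1\le y+dv<a_2$, with equality only for $y=0$ and
$d=1$. Let $l\ge2$ and $z\in[a_{l-1},a_l)$. Then $z\ge v>l$, so
$z+d\sigma_l>a_l$ for $d\ge1$. Also $z+d\sigma_l<a_{l+1}$ if $l=s$ or
$d<T_l$. This gives (a) by induction on $l$.

It follows that, for a tracer $p$ which is not idle,
$v+\tau_p=z+(N-p)\sigma_s$ with $z\in[a_{s-1},a_s]$. Since
$a_s-a_{s-1}<\sigma_s$, we get (b).
\end{proof}

By compatibility and Lemma~\ref{lem:digits}(b),
\begin{equation}\label{eq:order}
 \tau'_{t_j}>\tau'_{t_j+1}>\tau'_{t_j+2}\qquad(1\le j\le s).
\end{equation}

\subsubsection*{The interval and the branches}
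Let $X$ consist of all infinite sequences of integers and all finite
sequences $(z_1,\dots,z_m,x)$ with $m\ge0$, $z_i\in\Z$ and
$x\in[-\infty,+\infty]\setminus\Z$. We order $X$ lexicographically. Thus $X$
is the extended real line with each integer $z$ replaced by the \emph{fibre}
$\{z\}\times X$.

The set $X$ is order isomorphic to $[0,1]$. Indeed, choose disjoint closed
non-degenerate intervals in $(0,1)$ of length at most $1/2$, indexed
increasingly by $\Z$ and accumulating exactly at $0$ and $1$. Identify the
gaps between them with the intervals $(z,z+1)$, and the points $0,1$ with
$-\infty,+\infty$. Then repeat the construction affinely inside each chosen
interval. Consequently, order automorphisms of $X$ are increasing
homeomorphisms of $[0,1]$.

For each stage we define order automorphisms $\varphi_1,\dots,\varphi_N$ of
$X$ by a recursion of the kind used for self-similar groups \cite{Nek}. We set
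\[
 \varphi_p(x)=x+\tau_p\quad(x\notin\Z),\qquad
 \varphi_p(z,\xi)=(z+\tau_p,\psi_{p,z}(\xi))\quad(z\in\Z,\ \xi\in X).
\]
Here $\psi_{p,z}$ is the identity except in the following cases, where
$1\le j\le s$:
\begin{gather*}
 \psi_{U_{s+1},v}=\varphi'_1,\qquad \psi_{F_1,v}=\varphi'_N,\qquad
 \psi_{p,v}=\varphi'_{p^*}\quad(p\ne h\text{ a tracer}),\\
 \psi_{C_j,j}=\varphi'_{t_j+2},\qquad
 \psi_{U_j,j}=\alpha_j:=(\varphi'_{t_j+2})^{-1}\circ\varphi'_{t_j},\\
 \psi_{U_{j+1},j}=\beta_j:=
 (\varphi'_{t_j+2})^{-1}\circ\varphi'_{t_j+1}\circ\alpha_j^{-1}.
\end{gather*}
By induction on $m$, simultaneously for all stages, these formulas define
increasing bijections on the sequences truncated to their first $m$
coordinates. These bijections are compatible with truncation, so they define
order automorphisms of $X$.

In the same way, coordinate by coordinate, we define cut points
$\zeta_1,\dots,\zeta_{N-1}\in X$ for all stages:
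\begin{align*}
 \zeta_{2j-1}&=(j,\zeta'_{t_j+1}),\qquad
 \zeta_{2j}=(j,\alpha_j(\zeta'_{t_j})) &&(1\le j\le s),\\
 \zeta_p&=(v,\zeta'_{p-2s}) &&(2s+1\le p<h),\\
 \zeta_p&=(v,\zeta'_{p+s-1}) &&(h\le p\le N-s),\\
 \zeta_{N-s+l-1}&=(a_l,\zeta'_{t_l-1}) &&(2\le l\le s).
\end{align*}
The cut points adjacent to a tracer have first coordinate $v$. Hence
$\zeta'_{t_j+1}$ and $\alpha_j(\zeta'_{t_j})$ have first coordinates $v$ and
$v+\tau'_{t_j}-\tau'_{t_j+2}$, and $\zeta_{2j-1}<\zeta_{2j}$ by
\eqref{eq:order}. An induction on the number of coordinates now gives
$\zeta_1\le\dots\le\zeta_{N-1}$.

Put $\zeta_0=-\infty$. The \emph{piece} $p$ is $[\zeta_{p-1},\zeta_p)$ for
$p<N$, and $[\zeta_{N-1},+\infty]$ for $p=N$. Some pieces may be empty, which
is harmless. Let $g\colon X\to X$ be equal to $\varphi_p$ on the piece $p$.
We write $g_i$ for the map of the $i$th stage.

\subsubsection*{Renormalization}
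We consider the following words in the indices:
\[
 W(p)=p\,F_s^{d_s(p)}\cdots F_1^{d_1(p)},\qquad
 E_j=h\,F_s^{d_s(h)}F_{s-1}^{T_{s-1}}\cdots F_j^{T_j}\,F_j^{\epsilon_j},
\]
where $\epsilon_1=0$ and $\epsilon_j=1$ for $j\ge2$. In $E_s$ there are no
factors $F_l^{T_l}$. To each index $p$ we attach a word $\omega(p)$. We let
$\omega(1)=W(U_{s+1})$, and we let $\omega(N)$ be $W(U_1)$ with its last
letter moved to the front. We let $\omega(p^*)=p$ if $p$ is idle, and
$\omega(p^*)=W(p)$ if $p$ is ordinary. Finally,
\begin{align*}
 \omega(t_j)&=E_j\,W(U_j)\,W(C_j),\\
 \omega(t_j+1)&=E_j\,W(U_j)\,W(U_{j+1})\,W(C_j),\\
 \omega(t_j+2)&=E_j\,W(C_j).
\end{align*}

\begin{lemma}\label{lem:renorm}
Let $V=\{v\}\times X$.
\begin{enumerate}[(a)]
\item If $\xi$ lies in the piece $p$ of $g'$, then $(v,\xi)$ first returns to
$V$ at the point $(v,g'(\xi))$, after visiting the pieces listed in
$\omega(p)$.
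\item The periodic orbits of $g$ that avoid $V$ are the fixed points
$\pm\infty$ and orbits whose itinerary over one least period is one of the
words $W(U_j)$. Each of these words occurs.
\end{enumerate}
\end{lemma}

\begin{proof}
A point whose first coordinate is in $(a_l,a_{l+1})$ lies in the piece $F_l$.
On such a point, $g$ subtracts $\sigma_l$ from the first coordinate and keeps
the others. So Lemma~\ref{lem:digits}(a) and the definitions give (a) for
$p=1$ and for the indices of the form $p^*$. They also give it for $p=N$,
since then $(v,\xi)$ lies in $F_1$ and its image $(0,\varphi'_N(\xi))$ lies
in $U_1$.

The same lemma describes the orbit of $(j,\xi)$ for $1\le j\le s$. Write
$t=t_j$.
\begin{enumerate}[(1)]
\item If $\xi<\zeta'_{t+1}$, it follows $W(U_j)$ and arrives at
$(j,\alpha_j(\xi))$.
\item If $\zeta'_{t+1}\le\xi<\alpha_j(\zeta'_t)$, it follows $W(C_j)$ and
arrives at $(v,\varphi'_{t+2}(\xi))$.
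\item If $\xi\ge\alpha_j(\zeta'_t)$, it follows $W(U_{j+1})$ and arrives at
$(j,\beta_j(\xi))$.
\end{enumerate}
Set $A=\tau'_t-\tau'_{t+2}$ and $B=\tau'_{t+1}-\tau'_{t+2}$, so that $0<B<A$
by \eqref{eq:order}. The endpoints of the interval in (2) have first
coordinates $v$ and $v+A$. The maps $\alpha_j$ and $\beta_j$ add $A$ and
$B-A$, respectively, to the first coordinate.

Now let $\xi$ lie in one of the pieces $t,t+1,t+2$ of $g'$. Its first
coordinate is $v$. The point $(v,\xi)$ lies in the piece $h$, and it reaches
$(a_s,\xi)$ after following $hF_s^{d_s(h)}$. For $l>j$ we have
$\xi<\zeta'_{t_l-1}$, so $(a_l,\xi)$ lies in $F_{l-1}$. After $T_{l-1}$ steps
it reaches $(a_{l-1},\xi)$ if $l\ge3$, and $(1,\xi)$ if $l=2$. If $j\ge2$,
then $(a_j,\xi)$ lies in $F_j$ and is mapped to $(j,\xi)$. So in all cases
the orbit follows $E_j$ and arrives at $(j,\xi)$.

If $\xi$ is in the piece $t+2$, then (2) applies at once. If it is in the
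piece $t$, then (1) applies and is followed by (2), because
$\alpha_j(\xi)<\alpha_j(\zeta'_t)$ and $\alpha_j(\xi)$ has first coordinate
$v+A$. If it is in the piece $t+1$, then (1), (3) and (2) apply in this
order, because $\beta_j(\alpha_j(\xi))$ has first coordinate $v+B$. Since
$\varphi'_{t+2}\circ\alpha_j=\varphi'_t$ and
$\varphi'_{t+2}\circ\beta_j\circ\alpha_j=\varphi'_{t+1}$, this proves (a).

A finite first coordinate that is at most $0$ increases under $g$ by
$\tau_{U_1}\ge1$. One that is greater than $v$ decreases by at least $1$ and
stays positive. So every orbit other than $\pm\infty$ contains a point with
first coordinate $y\in(0,v]$. If $y\in(j-1,j)$, this point is periodic with
itinerary $W(U_j)$. If the point is $(j,\xi)$ with $j\le s$ and
$\xi=\pm\infty$, it is periodic with itinerary $W(U_j)$ or $W(U_{j+1})$. If
$\xi\ne\pm\infty$, neither (1) nor (3) can be repeated forever. Moreover (3)
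is never followed by (1), since it produces a first coordinate at least
$v+B$. So (2) eventually applies and the orbit enters $V$. As $W(U_j)$
contains the letter $U_j$ only once, its length is the least period. This
proves (b).
\end{proof}

Given positive integers $w_1(1),\dots,w_1(N)$, we define \emph{weights}
$w_i$ inductively. We extend $w_i$ additively to words and set
$w_{i+1}(p)=w_i(\omega_i(p))$, where the subscript of $\omega$, and below of
$W$, indicates the stage.

\begin{proposition}\label{prop:family}
There is a piecewise increasing map whose set of periods is
\[
 \{w_1(1)\}\cup\{w_i(W_i(U_j)): i\ge1,\ 1\le j\le s+1\}.
\]
\end{proposition}

\begin{proof}
The weight of a periodic orbit of $g_i$ will be the $w_i$-weight of its
itinerary over one least period. By Lemma~\ref{lem:renorm}(a), the periodic
orbits of $g_i$ that meet $V$ correspond to the periodic orbits of $g_{i+1}$,
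with the same weights.

Suppose that a periodic orbit of $g_1$ can be renormalized in this way
forever. It is finite, and only the point $(v,v,\dots)$ lies in all the
nested copies of $V$. So this point is fixed by $g_i$ for all large $i$. It
then lies in a piece $p$ with $\tau_p=0$, that is, in an idle tracer, and at
the next stage it lies in $p^*$. This contradicts compatibility.

Hence, by Lemma~\ref{lem:renorm}(b), the weights of the periodic orbits of
$g_1$ other than $+\infty$ form the set in the statement. Note here that the
fixed points $\pm\infty$ of $g_{i+1}$ have weights $w_i(W_i(U_1))$ and
$w_i(W_i(U_{s+1}))$.

The set $X\setminus\{+\infty\}$ is invariant, and we identify it with
$[0,1)$. Take the tower over $g_1$ with height $w_1(p)$ above the piece $p$,
and place its upper floors side by side to the right of $[0,1)$. This gives a
piecewise increasing map whose periods are the above weights.
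\end{proof}

\subsection{Splitting a cascade}
Let $(q_n)_{n\ge1}$ be an infinite cascade. For a suitable $r$, choose column
vectors $x^{(n)}\in\N^r$ whose entries generate $S_n$ and whose first entry
is $q_n$. We call the entries of $x^{(n)}$ the \emph{registers of level $n$}.
We have $x^{(n+1)}=A_nx^{(n)}$, where $A_n$ is a non-negative integer matrix
with a positive first column. Since $q_{n+1}>q_n$, the first row of $A_n$ has
sum at least $2$. So all entries in the first column of $A_{n+2}A_{n+1}A_n$
are at least $2$.

Set $s=r+1$, let $N$ be as above, and set $K=3N$ and $L=3K$. For a register
$y$ of level $n\ge m$, let $c_m(y)$ be the corresponding row of
$A_{n-1}\cdots A_m$, so that $y=c_m(y)x^{(m)}$. We compare vectors entry by
entry. If $m\le n$ and $y$ is a register of level $n'$, then
\begin{equation}\label{eq:dominate}
 c_m(y)\ge c_m(q_n)\ \text{ if }n'>n,\qquad
 c_m(y)\ge Kc_m(q_n)\ \text{ if }n'\ge n+L.
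\end{equation}
Let $\Sigma_m(n)\subset\{1,\dots,r\}$ be the support of $c_m(q_n)$. By
\eqref{eq:dominate}, it increases with $n$.

Our periodic orbits pass through all the funnels, whereas $q_n$ may not
involve all the registers of a previous level. The next definition deals with
this difficulty.

\begin{definition}
Let $J\subset\N$ be an interval. A \emph{schedule in $J$} is a possibly empty
sequence $n_0<n_1<\cdots$ in $J$ with gaps at least $L$, together with, for
each $i\ge1$, a \emph{parent} $b=b(i)\in\{0,\dots,i-1\}$ and a level
$m_i\in J$ such that
\begin{enumerate}[(S1)]
\item $m_i\le n_b$, and $m_i\ge n_{b-1}+L$ if $b\ge1$;
\item $\Sigma_{m_i}(n_i)=\Sigma_{m_i}(n_b)$.
\end{enumerate}
Its \emph{width} is $\sup_j\Card\{i:b(i)\le j<i\}$.
\end{definition}

The induction in the following lemma is in the spirit of Simon's
factorization forests \cite{Sim}.

\begin{lemma}\label{lem:schedule}
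The set $\N$ is the union of finitely many schedules of width at most $s$.
\end{lemma}

\begin{proof}
Say that an interval $J$ has \emph{order at most $\rho$} if
$\Card(\Sigma_m(n))\le\rho$ for all $m\le n$ in $J$. The interval $\N$ has
order at most $r$. We prove by induction that an interval of order at most
$\rho$ is the union of $(3L+3)^\rho$ schedules in it, of width at most
$\rho+1$. For $\rho=0$ the interval is empty.

Let $\rho\ge1$ and set $\nu_0=\min J-1$. Let $\nu_j$ be the least element of
$J$ for which there is $\mu_j\in(\nu_{j-1},\nu_j]$ with
$\Card(\Sigma_{\mu_j}(\nu_j))=\rho$. Let $J_j$ be the set of integers
strictly between $\nu_{j-1}$ and $\nu_j$. If $\nu_j$ does not exist, let
$J_j$ be the rest of $J$ and stop. Then
\begin{equation}\label{eq:full}
 \Sigma_{\mu_j}(n)=\Sigma_{\mu_j}(\nu_j)\qquad
 \text{for all }n\in J\text{ with }n\ge\nu_j.
\end{equation}
Each $J_j$ has order at most $\rho-1$, so it is the union of schedules
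$\mathcal S_j^c$, $1\le c\le(3L+3)^{\rho-1}$, of width at most $\rho$.

We keep the schedules $\mathcal S_j^c$ with $j\le L+1$. In addition, for each
$c$ and each $a\in\{1,\dots,2L+2\}$, we form the sequence
\[
 \nu_a,\ \mathcal S^c_{a+L+1},\ \nu_{a+2L+2},\ \mathcal S^c_{a+3L+3},\
 \nu_{a+4L+4},\ \dots
\]
as far as it is defined. These sequences cover $J$. Let $\nu_j$ be a
displayed term. To the first term of $\mathcal S^c_{j+L+1}$ and to
$\nu_{j+2L+2}$ we assign the index of $\nu_j$ as parent and $\mu_j$ as level.
The other terms keep their parents and levels.

Condition (S2) follows from \eqref{eq:full}. Every element of $J_{j+L+1}$ is
at least $\nu_j+L$, and $\mu_{j+2L+2}\ge\nu_{j+L+1}+L$. This gives (S1) and
the condition on the gaps. The width is at most $\max(2,\rho+1)=\rho+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
The main step is the next proposition.

\begin{proposition}\label{prop:schedule}
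Let $(n_i)_{i\ge0}$ be an infinite schedule of width at most $s$, and set
$Q_i=q_{n_i}$. Then $\{Q_i:i\ge0\}$ is the set of periods of a piecewise
increasing map.
\end{proposition}

\begin{proof}
For $i\ge1$, let $y_{i,1},\dots,y_{i,\rho_i}$ be the registers of level $m_i$
whose indices belong to $\Sigma_{m_i}(n_i)$. Note that $\rho_i\le r<s$. We
want $y_{i,l}$ to be the weight of $F_l$ at stage $i$. It will be produced at
stage $b(i)$, or given initially if $b(i)=0$, and then carried by idle
tracers. We call the pair $(i,l)$ a \emph{parcel} with \emph{value}
$y_{i,l}$, and we say that it is \emph{present} at stage $j$ if
$b(i)<j\le i$. At most $rs<s^2$ parcels are present at any stage.

\medskip\noindent\textbf{Step 1:} \emph{the tracers $h$ and the idle
tracers.}
We define the position of the parcel $(i,l)$ backwards. At stage $i$ it is
$F_l$. At a stage $j$ with $b(i)<j<i$ it is the tracer $p$ such that $p^*$ is
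its position at stage $j+1$. This makes sense under the following condition:
\begin{equation}\label{eq:free}
 \begin{gathered}
 \text{for every }j\ge1,\text{ the block of stage }j\text{ contains no
 position}\\ \text{of a parcel present at stage }j+1.
 \end{gathered}
\end{equation}
The tracers form $s^2$ disjoint groups of $3s$ consecutive indices, and each
group is a possible block. So, if we consider only the parcels with $i\le n$,
we can choose $h$ at the stages $n,n-1,\dots,1$ in turn so that
\eqref{eq:free} holds. There are finitely many choices at each stage, and the
condition for a given parcel involves finitely many stages. A diagonal
argument gives a choice for which \eqref{eq:free} holds for all parcels.

Distinct parcels present at a stage have distinct positions, because
$p\mapsto p^*$ is injective. We declare a tracer idle when it is the position
of a parcel present at that stage. Compatibility follows from \eqref{eq:free}
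and from the fact that every parcel ends up at a funnel.

\medskip\noindent\textbf{Step 2:} \emph{the inductive hypothesis.}
We shall choose the remaining data so that the following holds at every stage
$i$.
\begin{quote}
If $p$ is the position of a parcel present at stage $i$, then $w_i(p)$ is its
value. Otherwise $w_i(p)=\lambda_pQ_{i-1}$ for an integer
$1\le\lambda_p\le4s+1$, and $\lambda_p=1$ if $p$ is not a tracer.
\end{quote}
We define $w_1$ by this property, with all $\lambda_p=1$. Assume that it
holds at stage $i$, and write $m=m_i$ and $\rho=\rho_i$. The funnels
$F_1,\dots,F_\rho$ have weights $y_{i,1},\dots,y_{i,\rho}$, and the other
funnels have weight $Q_{i-1}$.

We regard vectors supported in $\Sigma_m(n_i)$ as elements of $\Z^\rho$, and
we set $e=c_m(Q_{i-1})$ and $c=c_m(Q_i)$. Since $n_{b(i)}\le n_{i-1}<n_i$,
condition (S2) shows that all the entries of $e$ are positive. By
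\eqref{eq:dominate}, $c\ge Ke$. Let $y$ be the value of a parcel $(i',l)$
with $b(i')=i$. By (S1), $y$ is a register whose level lies between
$n_{i-1}+L$ and $n_i$. By (S2), it has a positive coefficient in the
expression of $Q_i$ at that level. Hence
\begin{equation}\label{eq:between}
 Ke\le c_m(y)\le c.
\end{equation}
We set $T_l=(4s-2l)c_l$ for $l\le\rho$. For $\rho<l<s$ we set $T_l=2$ and
$d_l(p)=1$ for all $p$. It remains to choose $d_l(p)$ for $l\le\rho$.

\medskip\noindent\textbf{Step 3:} \emph{the indices $U_j$ and the ordinary
tracers.}
Let $p$ be one of them. The letters of $W(p)$ other than $F_1,\dots,F_\rho$
have total weight $\lambda Q_{i-1}$, where $1\le\lambda\le N+5s+1<K$. Suppose
that $p$ is a tracer and $p^*$ is the position of a parcel present at stage
$i+1$. Since $p$ is not idle, the parent of this parcel is $i$, and we set
$z=c_m(y)$, where $y$ is its value. In all other cases we set $z=c$. Define
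\[
 d_l(p)=z_l-\lambda e_l\qquad(1\le l\le\rho).
\]
Since $Ke\le z\le c$ by \eqref{eq:between}, we have $1\le d_l(p)<T_l$. The
weight of $W(p)$ is $y$ in the first case and $Q_i$ in the other cases. In
particular,
\begin{equation}\label{eq:islands}
 w_i(W_i(U_j))=Q_i\qquad(1\le j\le s+1).
\end{equation}
Since idle tracers keep their weights, this gives the inductive hypothesis at
stage $i+1$ for all indices outside the block.

\medskip\noindent\textbf{Step 4:} \emph{the indices $C_j$.}
The letters of $E_jW(C_j)$ other than $F_1,\dots,F_\rho$ have total weight
$\lambda Q_{i-1}$, where
\[
 1\le\lambda\le(4s+1)+N+(2s+1)+(1+N+s)\le K-2.
\]
For $l\le\rho$, let $k_l$ be the number of letters $F_l$ in $E_j$, and define
\[
 d_l(C_j)=(4s-2j+1)c_l-k_l-\lambda e_l.
\]
If $l<j$, then $k_l=0$ and $1\le4s-2j+1\le4s-2l$. If $l\ge j$, then $k_l$ is
$T_l$ or $T_l+1$, and
\[
 (4s-2j+1)c_l-T_l=(2l-2j+1)c_l,\qquad 1\le2l-2j+1\le4s-2l.
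\]
In both cases $1\le c_l-\lambda e_l-1\le d_l(C_j)<T_l$, as required. The
weight of $E_jW(C_j)$ is $(4s-2j+1)Q_i$. By \eqref{eq:islands}, the new
weights of $t_j+2$, $t_j$ and $t_j+1$ are $Q_i$ times $4s-2j+1$, $4s-2j+2$
and $4s-2j+3$. These factors are at most $4s+1$. The three indices are
tracers, and they are not positions of parcels by \eqref{eq:free}. This
completes the induction.

The result now follows from Proposition~\ref{prop:family},
\eqref{eq:islands} and $w_1(1)=Q_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The empty set and the singletons are the sets of periods of the maps
$x\mapsto x+\theta \pmod 1$ of $[0,1)$. Finite unions are realized by placing
the maps side by side. So, by Lemma~\ref{lem:schedule} and
Proposition~\ref{prop:schedule}, every finite union of cascades is the set of
periods of a piecewise increasing map $f$. By \eqref{eq:growth}, this set
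contains no infinite arithmetic progression. Hence $h(f)=0$ by
Proposition~\ref{prop:dichotomy}.
\end{proof}

\section{Sparse sets of periods: the classification and some examples}
\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Statement (a) implies (c) by Theorem~\ref{thm:A}. Statement (c) implies (b)
by Theorem~\ref{thm:B} and \eqref{eq:growth}. Finally, (b) implies (a) by
Proposition~\ref{prop:dichotomy}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Statement (a) follows from Theorem~\ref{thm:C}, from \eqref{eq:growth} and
from the fact that subsequences of cascades are cascades.

Let $(\phi_n)$ be the Fibonacci sequence, and let $S_n$ be generated by
$\phi_n$ and $\phi_{n+1}$. Both $\phi_{n+2}=\phi_n+\phi_{n+1}$ and
$\phi_{n+3}=\phi_n+2\phi_{n+1}$ lie in $\phi_n+S_n$. So the terms of even
index and those of odd index form two cascades.

A sequence with $q_{n+1}\ge q_n^{1+\varepsilon}$ is, apart from its first
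term, a finite union of sequences satisfying $q_{n+1}\ge4q_n^2$. For such a
sequence, let $S_n$ be generated by $\lfloor\sqrt{q_n}\rfloor$ and
$\lfloor\sqrt{q_n}\rfloor+1$. It contains every integer greater than or equal
to $q_n$. The non-zero elements of $S_{n+1}$ are at least $2q_n$, so they lie
in $q_n+S_n$. Thus the sequence is a cascade, and (b) follows from
Theorem~\ref{thm:B}.

The set in (c) contains no infinite arithmetic progression. If it is a set of
periods, then by Theorem~\ref{thm:C} it is the union of $c$ cascades of rank
at most $r$, for some $c$ and $r$. Set $H=c(r+1)$. For large $n$ the numbers
$\lfloor\theta^{n+i}\rfloor$, $0\le i\le H$, are distinct, so $r+2$ of them,
say $p<p_0<\dots<p_r$, lie in the same cascade. The monoid attached to $p_0$
contains $p_0,\dots,p_r$, and its non-zero elements are at least $p$. So
$p_0,\dots,p_r$ are combinations of $r$ generators with non-negative integer
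coefficients at most $p_r/p\le2\theta^H$. The $r+1$ vectors of coefficients
are linearly dependent. This gives a non-trivial relation
\[
 \sum_{i=0}^H\lambda_i\lfloor\theta^{n+i}\rfloor=0
\]
with integers $\lambda_i$ bounded independently of $n$. One such relation
holds for infinitely many $n$. Dividing by $\theta^n$ and passing to the
limit, we get $\sum_i\lambda_i\theta^i=0$. This is impossible because
$\theta$ is transcendental.
\end{proof}

\end{document}
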